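\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title[Optimal $L^p$ estimates for Schr\"odinger groups]{Optimal $L^p$ estimates for Schr\"odinger groups on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger group; metric measure spaces; volume growth; endpoint estimates}

\begin{document}

\begin{abstract}
We determine the optimal rate $\Phi$ in the estimate
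\[
\|e^{-itL}\varphi(L)f\|_p\les\Phi(|t|)\|f\|_p,\qquad\varphi\in\mathscr S(\R),
\]
on a given metric measure space, doubling or not, for the class of self--adjoint operators which satisfy a smoothing bound and a weak off--diagonal bound. The rate is a power of an explicit effective volume. This contains the estimate of Bui, D'Ancona and Nicola on spaces of homogeneous type, and lowers its exponent even on some Ahlfors regular spaces.

For operators of order $m$ on a space with local dimension $n_0$ and volume growth exponent $n_\infty$ we also obtain, again without doubling, the endpoint estimate
\[
\|e^{-itL}(1+L)^{-\alpha}f\|_p\les(1+|t|)^{n_\infty|\frac12-\frac1p|}\|f\|_p,\qquad
\alpha=\tfrac{n_0+(m-1)n_\infty}{m}\big|\tfrac12-\tfrac1p\big|.
\]
On every manifold of bounded geometry both exponents are best possible for the class of operators $-\Delta+V$, $V\ge0$.
\end{abstract}

\maketitle

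\section{Introduction}

Throughout the paper $p$ and $q$ are related by $\frac1q=|\frac12-\frac1p|$. On $\R^n$ the free Schr\"odinger group obeys the classical bounds
\begin{align}
\|e^{it\Delta}\varphi(-\Delta)\|_{p\to p}&\les(1+|t|)^{n/q},&&1\le p\le\infty,\quad\varphi\in C_c^\infty(\R),\label{eq:cut}\\
\|e^{it\Delta}(1-\Delta)^{-n/q}\|_{p\to p}&\les(1+|t|)^{n/q},&&1<p<\infty,\label{eq:sob}
\end{align}
see \cite{Sj,Mi}. Building on \cite{JN,DN}, Bui, D'Ancona and Nicola \cite[Theorem 1.1]{BDN} proved \eqref{eq:cut}, for $p\in[p_0,p_0']$, for a semibounded operator $L$ on a space of homogeneous type with doubling dimension $n$. Their Assumption (L$_0$) consists of an $L^{p_0}\to L^2$ smoothing bound and of an off--diagonal bound, which for $0<\theta\le1$ reads
\begin{equation}\label{eq:schur}
\sup_{P'}\sum_P\Big(1+\frac{\dist(P,P')}{r}\Big)^N\|1_PZ1_{P'}\|_{2\to2}\les1 .
\end{equation}
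Here $Z=e^{-\theta L}$, $r=\theta^{1/m}$, $N=\lfloor n/2\rfloor+1$, and $P,P'$ are dyadic cubes of size $r$. A version for a single bounded operator is given in \cite{COSY}. The endpoint estimate \eqref{eq:sob} was later extended to spaces of homogeneous type by Chen, Duong, Li and Yan \cite{CDLY} under generalized Gaussian bounds, and in \cite{CDFLY} under Poisson type bounds; see \cite{CDLSY} for the weak type $(1,1)$. Without doubling, Chen, Sikora and Yan \cite{CSY} obtained bounds with larger exponents from finite propagation speed.

The estimates on doubling spaces are sharp in the sense that they cannot be improved on $\R^n$. Here we ask for the best estimate on each given space. It turns out that doubling is not needed, and that the doubling dimension is in general not the right exponent.

Let $(\X,d)$ be a separable metric space with a Borel measure $\mu$. We fix a countable partition $\D$ of $\X$ into Borel sets, called \emph{cubes}, with uniformly bounded diameters and $0<\mu(Q)<\infty$. We also fix numbers $v_Q\ge\mu(Q)$, the main choice being $v_Q=\mu(Q)$. The \emph{amalgam norms} are
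\[
\|f\|_{X^{p,a}}=\Big(\sum_{Q\in\D}v_Q^{1-p/a}\|f\|_{L^a(Q)}^p\Big)^{1/p}.
\]
Fix a decay exponent $N>0$ and put $c(Q,Q')=(1+\dist(Q,Q'))^N$. By a \emph{weight} we mean a positive measurable function $h$ with $h$ and $1/h$ bounded, and we write
\[
D_h(Z)=hZh^{-1}-Z .
\]
A \emph{$T$--weight} is a weight which is constant on each cube and satisfies $h_Q\le(1+c(Q,Q')/T)h_{Q'}$ for all $Q,Q'$. Let $1\le p<2$. Adding a constant to a semibounded operator does not affect \eqref{eq:cut}, so we consider nonnegative operators.

\medskip\noindent\textbf{Assumption (A):}\ \ $L\ge0$ is self--adjoint on $L^2(\X)$, and there are $A\ge1$ and $M,\beta>0$ such that
\begin{gather}
\|(M+L)^{-\beta}\|_{L^p\to X^{p,2}}\le A,\label{A1}\\
\|D_h((1+L)^{-1})\|_{2\to2}\le A/T\quad\text{for all $T\ge A$ and all $T$--weights $h$.}\label{A2}
\end{gather}

\begin{rem}
Assumption (A) involves a single scale. It holds in the setting of \cite[Theorem 1.1]{BDN} with the same $N$, and in the settings of \cite{CDLY,CDFLY}. See Subsection \ref{sub:hom}.
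\end{rem}

For $T>0$ define
\[
w_T(Q,Q')=\inf\prod_{j=1}^k\Big(1+\frac{c(Q_{j-1},Q_j)}{T}\Big),
\]
the infimum being over all chains of cubes $Q=Q_0,\dots,Q_k=Q'$ with $k\ge0$. One should think of $c(Q,Q')$ as the time needed for a jump from $Q$ to $Q'$, and of $1/w_T$ as the amplitude which can be transmitted in time $T$. The \emph{effective volume} is
\[
\V_q(T)=\sup_{Q\in\D}\frac1{v_Q}\sum_{Q'\in\D}w_T(Q,Q')^{-q}\,v_{Q'} .
\]
A \emph{rate} is a nondecreasing function $\Phi:[0,\infty)\to[1,\infty)$ with $\Phi(2t)\les\Phi(t)$, for instance $(1+t)^\sigma$. Our first result is the following.

\begin{thm}\label{T1}
Let $1\le p<2$ and let $\Phi$ be a rate.

\textup{(a)} Suppose that
\begin{equation}\label{eq:vol}
\V_q(T)^{1/q}\les\Phi(T),\qquad T\ge1 .
\end{equation}
Then every $L$ satisfying \textup{(A)} obeys
\begin{equation}\label{eq:main}
\|e^{-itL}\varphi(L)f\|_p\les\Phi(|t|)\|f\|_p,\qquad t\in\R,
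\end{equation}
with a constant which stays bounded as $\varphi$ ranges over a bounded subset of $\mathscr S(\R)$. The same bound holds on $L^{p'}$.

\textup{(b)} Let $v_Q=\mu(Q)$ and $\V_q(T_0)<\infty$ for some $T_0>0$. If \eqref{eq:vol} fails, then \eqref{eq:main} fails for some $L$ satisfying \textup{(A)} and some $\varphi\in C_c^\infty(\R)$.
\end{thm}

\begin{rem}
Consider the growth condition
\begin{equation}\label{G}
\sum_{Q':\,\dist(Q,Q')\le r}v_{Q'}\les r^{n_\infty}v_Q,\qquad r\ge1,\quad Q\in\D .
\end{equation}
If it holds, $N\ge1$ and $N>n_\infty/q$, then \eqref{eq:vol} holds with $\Phi(t)=(1+t)^{n_\infty/q}$, and on length spaces the converse is true (Lemma \ref{L:vol}). A doubling space satisfies \eqref{G} with some $n_\infty\le n$, which gives \cite[Theorem 1.1]{BDN}. On spaces with gaps the effective volume can be much smaller than the volume. For example, $\R^{n-1}\times\mathbb Q_2$ is Ahlfors $n$--regular, but its optimal exponent is $(n-1+\frac1N)/q$ (Subsection \ref{sub:adic}).
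\end{rem}

\begin{rem}
The constant in \eqref{eq:main} depends on $\X$ and $L$ only through the constants in (A) and \eqref{eq:vol}. If these conditions hold uniformly for the operators $\theta L$, with rescaled distances and cubes, then $\|e^{-itL}\varphi(\theta L)\|_{p\to p}\les\Phi(|t|/\theta)$ uniformly in $\theta$.
\end{rem}

To remove the frequency cutoff we need information at small scales. Let $\mathcal L_\rho$ be the set of weights with $h(x)\le(1+d(x,y)/\rho)^Nh(y)$ for all $x,y$.

\medskip\noindent\textbf{Assumption (B):}\ \ $L\ge0$ is self--adjoint on $L^2(\X)$, and there are $p_0\in[1,p)$, $n_0>0$ and $m,A\ge1$ such that for $0<\theta\le1$
\begin{gather}
\|e^{-\theta L}\|_{X^{p,p_0}\to X^{p,2}}\le A\,\theta^{-\frac{n_0}m(\frac1{p_0}-\frac12)},\label{B1}\\
\|D_h((1+\theta L)^{-1})\|_{2\to2}\le A\theta^{1/m}/\rho\quad\text{for all $\rho\ge A$, $h\in\mathcal L_\rho$.}\label{B2}
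\end{gather}

\begin{thm}\label{T2}
Let $1<p<2$. Assume \textup{(B)}, \eqref{G} and $N>n_\infty/q$. Then
\[
\|e^{-itL}(1+L)^{-\alpha}f\|_p\les(1+|t|)^{n_\infty/q}\|f\|_p,\qquad\alpha=\frac{n_0+(m-1)n_\infty}{mq},
\]
for all $t\in\R$. The same bound holds on $L^{p'}$.
\end{thm}

With $n_0=n_\infty=n$ this gives the endpoint estimates of \cite{CDLY} and, for $m\ge1$, of \cite{CDFLY}. It also gives them under the weaker off--diagonal condition \eqref{eq:schur}. If $n_\infty<n$ the growth in time is smaller than in those papers. If $m>1$ and either $n_0$ or $n_\infty$ is less than $n$, the loss of derivatives is smaller.

The last result shows that on a manifold these exponents are exact, already for ordinary Schr\"odinger operators. \emph{Bounded geometry} means that the injectivity radius is positive and that the curvature tensor and each of its covariant derivatives are bounded.

\begin{thm}\label{T3}
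Let $\M$ be a connected Riemannian manifold of dimension $n$ with bounded geometry. Write $H=-\Delta+V$ with $V$ real, and let $\sigma,\alpha\ge0$ and $p\ne2$.

\textup{(a)} Let $1\le p\le\infty$ and $0\ne\varphi\in\mathscr S(\R)$. The estimate
\[
\|e^{-itH}\varphi(H)\|_{p\to p}\les(1+|t|)^\sigma
\]
holds uniformly for $V$ in bounded subsets of $L^\infty$ if and only if $\sup_x\mu(B(x,r))\les r^{q\sigma}$ for $r\ge1$.

\textup{(b)} Let $1<p<\infty$. The estimate
\[
\|e^{-itH}(1+H)^{-\alpha}\|_{p\to p}\les(1+|t|)^\sigma
\]
holds uniformly for $0\le V\in L^1_{\rm loc}$ if and only if
\[
\sup_x\mu(B(x,r))\les r^{\min(q\sigma,\,2q\alpha-n)},\qquad r\ge1 .
\]
\end{thm}

\begin{rem}
Theorem \ref{T1}(b) gives optimality in the class (A). We do not claim that on every space the same rate is attained in the smaller class (L$_0$). The necessity in Theorem \ref{T3} concerns estimates which are uniform in $V$. Weak type bounds at $p=p_0$ are not considered.
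\end{rem}

The use of amalgam spaces and the passage to the resolvent come from \cite{JN,DN,BDN}. In place of iterated commutators we conjugate by weights, as in \cite{CT,Da}, and we let the weight depend on the datum, in the spirit of \cite{RdF}. Lemma \ref{L:PL} adapts a proof of the operator Bernstein inequality \cite{AP}. The sum over frequencies in Theorem \ref{T2} is modelled on Jawerth's embedding \cite{Ja}; compare \cite{RS} for the Euclidean group. The lower bounds are obtained by prescribing a stationary probability current. Time independent Hamiltonians with optimal propagation on lattices were constructed differently in \cite{Y}. On a manifold we use the Madelung transform and a variational problem of the type which defines the Monge--Kantorovich transport density \cite{EG,BB}.

Section 2 contains the proofs. In Section 3 we check the assumptions in the settings mentioned above and discuss some examples.

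\section{Proof of the theorems}

In this section $1\le p<2$ unless stated otherwise, and $Y=X^{p,2}$. All inequalities for operators refer to data in $L^2$, and an operator norm without subscript is the $L^2$ norm. By H\"older's inequality,
\begin{equation}\label{eq:emb}
\|f\|_{X^{p,p_0}}\le\|f\|_p\le\|f\|_Y,\qquad p_0\le p .
\end{equation}

\subsection{Amalgam spaces and weights}

\begin{lem}\label{L:vol}
Assume \eqref{G} and $N>n_\infty/q$. Then
\begin{equation}\label{eq:tail}
\sum_{Q'}(1+\dist(Q,Q')/\rho)^{-Nq}v_{Q'}\les\rho^{n_\infty}v_Q,\qquad\rho\ge1 .
\end{equation}
If also $N\ge1$, then $\V_q(T)\les T^{n_\infty}$ for $T\ge1$. Conversely, on a length space this last bound implies \eqref{G}.
\end{lem}

\begin{proof}
Summing over dyadic annuli gives \eqref{eq:tail}. For $N,T,y\ge1$ we have
\[
\Big(1+\frac{y}{2^NT}\Big)^N\le1+\frac{y^N}{T}.
\]
Indeed, if $y\le2^NT$ the left side is at most $1+y/T$ by convexity, and otherwise it is at most $(y/T)^N$. Along any chain, $\dist(Q,Q')\les\sum_j(1+\dist(Q_{j-1},Q_j))$. Hence
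\begin{equation}\label{eq:wlow}
w_T(Q,Q')\ge\big(1+\dist(Q,Q')/(CT)\big)^N,
\end{equation}
and \eqref{eq:tail} applies. On a length space, two cubes at distance at most $T$ are joined by a chain with at most $T+2$ links, each with $c\le2^N$. So $w_T\les1$ for such pairs.
\end{proof}

\begin{lem}\label{L:w}
Let $Z:L^2(\X;\mathbb C^k)\to L^2(\X)$ be bounded.

\textup{(i)} If $\|hZh^{-1}\|\le C_0$ for all $T$--weights $h$, then $\|Zf\|_Y\le C_0\V_q(T)^{1/q}\|f\|_Y$.

\textup{(ii)} Assume \eqref{G}, $N>n_\infty/q$ and $\rho\ge1$. If $\|hZh^{-1}\|\le C_0$ for all $h\in\mathcal L_\rho$, then $\|Zf\|_Y\les C_0\rho^{n_\infty/q}\|f\|_Y$, uniformly in $k$.
\end{lem}

\begin{proof}
By Fatou's lemma we may assume that $f$ is supported in finitely many cubes. Put $f_Q=v_Q^{-1/2}\|f\|_{L^2(Q)}$, so that $\|f\|_Y^p=\sum v_Qf_Q^p$. For (i) let
\[
g_Q=\max_{Q'}f_{Q'}^{p/q}\,w_T(Q,Q')^{-1},\qquad h=(g_Q+\eta)^{-1}\ \text{on }Q,
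\]
where $\eta>0$. Adding one link to a chain shows that $h$ is a $T$--weight. Since $g_Q\ge f_Q^{p/q}$ and $2-2p/q=p$,
\[
\|hf\|_2^2\le\|f\|_Y^p,\qquad\sum_Qv_Qg_Q^q\le\V_q(T)\|f\|_Y^p .
\]
For every finite $\mathcal F\subset\D$, H\"older's inequality gives
\[
\Big(\sum_{Q\in\mathcal F}v_Q(Zf)_Q^p\Big)^{1/p}\le\Big(\sum_{Q\in\mathcal F}v_Q(g_Q+\eta)^q\Big)^{1/q}\|hZf\|_2,
\]
and $\|hZf\|_2\le C_0\|f\|_Y^{p/2}$. Let $\eta\to0$ and then $\mathcal F\uparrow\D$.

For (ii) take $g(x)=\max_{Q'}f_{Q'}^{p/q}(1+\dist(x,Q')/\rho)^{-N}$ and $h=(g+\eta)^{-1}\in\mathcal L_\rho$. The same argument applies with $g_Q=\sup_Qg$, using \eqref{eq:tail}.
\end{proof}

\subsection{From the heat semigroup to the resolvent}

Let $\mathcal W(r,\lambda)$ be the set of weights such that
\[
h(x)\le\big(1+\lambda(1+d(x,y)/r)^N\big)h(y),\qquad x,y\in\X .
\]
This set grows as $r$ decreases. Every $T$--weight belongs to $\mathcal W(1,1/T)$. By the mean value theorem, $\mathcal L_\rho\subset\mathcal W(r,Nr/\rho)$ if $N\ge1$ and $r\le\rho$.

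\begin{lem}\label{L:off}
Let $Z$ be bounded and self--adjoint. Then $\|D_h(Z)\|\les\lambda$ for all $h\in\mathcal W(r,\lambda)$ in each of the following cases.

\textup{(i)} Condition \eqref{eq:schur} holds for a partition of $\X$ into sets of diameter $\les r$.

\textup{(ii)} The space is doubling, $\|Z\|\les1$, and there are an integer $k>N$ and a map $\omega:\X\times\X\to\R^\ell$ with $|\omega|\simeq d$ such that, for all $x$ and $i$, the $k$--fold commutator of $Z$ with $\omega_i(x,\cdot)$ has norm $\les r^k$ as a form on functions of bounded support.
\end{lem}

\begin{proof}
Suppose $h(x)\le(1+\eta)h(y)$ for $x,y\in P\cup P'$, and let $Z'=1_PZ1_{P'}$. After multiplying $h$ by a constant, $1\le h\le1+\eta$ on $P\cup P'$. The identity $D_h(Z')=(h-1)Z'h^{-1}+Z'(h^{-1}-1)$ then gives
\begin{equation}\label{eq:block}
\|D_h(Z')\|\le2\eta\|Z'\| .
\end{equation}
Case (i) follows from \eqref{eq:block} and Schur's test.

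In case (ii) use nested dyadic cubes of size $2^jr$, $j\ge0$ (see \cite[Lemma 2.1]{BDN}). Call two cubes of generation $j$ \emph{near} if their distance is at most $\Lambda2^jr$, with $\Lambda$ large. The near pairs of generation $0$, together with the pairs which are not near but have near parents, partition $\X\times\X$. Each cube occurs in boundedly many of these pairs.

Let $(P,P')$ be a pair of the second kind, of generation $j$. Fix $x\in P'$ and write $\omega_i=\omega_i(x,\cdot)$. Then $|\omega_i|\le C2^jr$ on $P'$, while $P$ splits into sets $E_1,\dots,E_\ell$ with $|\omega_i|\ge2C2^jr$ on $E_i$. Every operator $S=1_{E_i}S1_{P'}$ therefore satisfies $\|\omega_iS-S\omega_i\|\ge C2^jr\|S\|$. Applying this $k$ times we get $\|1_PZ1_{P'}\|\les2^{-jk}$. By \eqref{eq:block}, generation $j$ contributes $O(\lambda2^{j(N-k)})$ to $\|D_h(Z)\|$, which is summable.
\end{proof}

\begin{prop}\label{P:heat}
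Let $L\ge0$, $1\le p_0\le p$ and $m,n_0>0$. Suppose that for each $\theta\in(0,1]$ there is a partition $\mathcal P$, refining $\D$, into sets of diameter $\les r=\theta^{1/m}$, such that the following hold uniformly in $\theta$. The operator $Z=e^{-\theta L}$ satisfies \eqref{eq:schur}, and the matrix
\begin{equation}\label{eq:mat}
v_P^{\frac1p-\frac12}\,v_{P'}^{\frac1{p_0}-\frac1p}\,\|1_Pe^{-\theta L}1_{P'}\|_{p_0\to2}\qquad(v_P:=v_Q\text{ for }P\subset Q)
\end{equation}
has row and column sums $\les r^{-n_0(1/p_0-1/2)}$. Then \textup{(A)} holds. If moreover $N,m\ge1$ and $p>p_0$, then \textup{(B)} holds.
\end{prop}

\begin{proof}
Schur's test gives \eqref{B1} for the amalgam norms built on $\mathcal P$. Since $p_0\le p\le2$, refining the partition decreases the $X^{p,p_0}$ norm and increases the $X^{p,2}$ norm. So \eqref{B1} holds for $\D$. By \eqref{eq:emb}, $\|e^{-\theta L}\|_{L^p\to Y}$ is bounded by a power of $1/\theta$ for $\theta\le1$, and, by iteration, by $e^{C\theta}$ for $\theta>1$. The formula
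\[
(M+L)^{-\beta}=\frac1{\Gamma(\beta)}\int_0^\infty\theta^{\beta-1}e^{-M\theta}e^{-\theta L}\,d\theta
\]
gives \eqref{A1} for large $M$ and $\beta$.

Now let $\theta\le1$, $h\in\mathcal W(\theta^{1/m},\lambda)$ and $s>0$. Write $e^{-s\theta L}$ as a product of $\lceil s\rceil$ equal factors. By Lemma \ref{L:off}(i),
\[
\|D_h(e^{-s\theta L})\|\le(1+C\lambda)^{\lceil s\rceil}-1\le C\lambda(s+1)e^{C\lambda(s+1)} .
\]
Integration against $e^{-s}ds$ gives $\|D_h((1+\theta L)^{-1})\|\les\lambda$ whenever $C\lambda\le1/2$. The inclusions noted before Lemma \ref{L:off} now yield \eqref{A2} and \eqref{B2} for large $A$.
\end{proof}

\subsection{Estimate of $e^{-itL}\varphi(L)$ on amalgam spaces}

Let $\mathscr S_\sigma$ be the set of Schwartz functions on $\R$ whose Fourier transform is supported in $[-\sigma,\sigma]$.

\begin{lem}\label{L:PL}
If $Z$ is bounded and self--adjoint, $h$ is a weight and $F\in\mathscr S_\sigma$, then
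\[
\|hF(Z)h^{-1}\|\le e^{\sigma\|D_h(Z)\|}\|F\|_\infty .
\]
\end{lem}

\begin{proof}
Write $hZh^{-1}=Z_1+iZ_2$ with $Z_1,Z_2$ self--adjoint. Then $\|Z_2\|\le\delta:=\|D_h(Z)\|$. Put
\[
G(z)=\frac1{2\pi}\int\widehat F(\xi)e^{i\xi(Z_1+zZ_2)}\,d\xi .
\]
We have $\|e^{i\xi(Z_1+zZ_2)}\|\le e^{\delta|\xi||\operatorname{Im}z|}$, so the entire function $e^{i\sigma\delta z}G(z)$ is bounded in the upper half--plane. For real $z$ its norm is at most $\|F\|_\infty$, by the spectral theorem. By the Phragm\'en--Lindel\"of principle the same bound holds at $z=i$. Finally, $G(i)=hF(Z)h^{-1}$.
\end{proof}

\begin{lem}\label{L:calc}
Let $L\ge0$ and let $\Psi$ be a rate such that
\[
\|F((1+L)^{-1})\|_{Y\to Y}\le\Psi(\sigma)\|F\|_\infty,\qquad\sigma\ge1,\quad F\in\mathscr S_\sigma .
\]
Then $\|e^{-itL}\varphi(L)\|_{Y\to Y}\le C\Psi(1+|t|)$, where $C$ depends only on the doubling constant of $\Psi$ and on finitely many Schwartz seminorms of $\varphi$.
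\end{lem}

\begin{proof}
Take $\chi\in C_c^\infty(\R)$ equal to $1$ on $[0,1]$. Let $F(x)=\chi(x)e^{-it(1/x-1)}\varphi(1/x-1)$ for $x>0$, and $F(x)=0$ otherwise. Then $F((1+L)^{-1})=e^{-itL}\varphi(L)$. Moreover $F$ is smooth and $\|F^{(k)}\|_\infty\les_k\tau^k$, where $\tau=1+|t|$.

Choose $\zeta\in\mathscr S_1$ with $\widehat\zeta=1$ near $0$, and let $F_j\in\mathscr S_{2^j\tau}$ be the convolution of $F$ with $2^j\tau\zeta(2^j\tau\,\cdot)$. Taylor's formula gives $\|F-F_j\|_\infty\les_k2^{-jk}$. Writing $F=F_0+\sum_{j\ge1}(F_j-F_{j-1})$, we bound the norm in question by $C_k\sum_j2^{-jk}\Psi(2^j\tau)$. For large $k$ this is $\les\Psi(\tau)$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\begin{proof}[Proof of part \textup{(a)}]
Let $\sigma\ge1$ and $T=A\sigma$. By \eqref{A2} and Lemmas \ref{L:PL} and \ref{L:w}(i),
\[
\|F((1+L)^{-1})\|_{Y\to Y}\le e\,\V_q(A\sigma)^{1/q}\|F\|_\infty\les\Phi(\sigma)\|F\|_\infty,\qquad F\in\mathscr S_\sigma .
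\]
Apply Lemma \ref{L:calc} to a Schwartz function equal to $(M+\lambda)^\beta\varphi(\lambda)$ for $\lambda\ge0$. Together with \eqref{A1} and \eqref{eq:emb} this gives \eqref{eq:main}. The bound on $L^{p'}$ follows by duality.
\end{proof}

For part (b) we have $v_Q=\mu(Q)$. We identify matrices with operators by means of the orthonormal system $e_Q=\mu(Q)^{-1/2}1_Q$.

\begin{lem}\label{L:tree}
Let $\mathcal F\subset\D$ be finite, $O\in\mathcal F$, $T>0$ and $\eps=1/(2T)$. Define $W(Q)$ like $w_T(O,Q)$, using only chains in $\mathcal F$, and put $\Sigma=\sum_{Q\in\mathcal F}\mu(Q)W(Q)^{-q}$. There is a real skew--symmetric matrix $K$ on $\mathcal F$ such that the matrix $\big(c(Q,Q')|K_{QQ'}|\big)$ has norm at most $3$ on $\ell^2$, and
\begin{equation}\label{eq:tree}
\eps\int_0^\infty e^{-\eps t}\|e^{tK}e_O\|_p\,dt\ge\frac12\Big(\frac{\Sigma}{\mu(O)}\Big)^{1/q}\|e_O\|_p .
\end{equation}
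\end{lem}

\begin{proof}
For $Q\ne O$ let $Q^-$ be the predecessor of $Q$ in a minimizing chain. Then
\[
W(Q)=(1+2\gamma_Q)W(Q^-),\qquad\gamma_Q=\eps\,c(Q^-,Q)>0 .
\]
This makes $\mathcal F$ a tree with root $O$. Put $\pi_Q=\mu(Q)W(Q)^{-q-2}$. Starting from the leaves, define
\[
M_Q=\pi_Q+\sum_{P^-=Q}(1+\gamma_P+\gamma_P^2)b_P,\qquad b_Q=\frac{2+2\gamma_Q}{2+\gamma_Q}M_Q,
\]
the second formula being for $Q\ne O$. Since $(2+2\gamma)(1+\gamma+\gamma^2)\le(2+\gamma)(1+2\gamma)^2$,
\[
W(Q)^2M_Q\le W(Q)^2\pi_Q+\sum_{P^-=Q}W(P)^2M_P .
\]
By induction $M_O\le\Sigma$. Set $a_O=\Sigma$ and, for $Q\ne O$,
\[
a_Q=b_Q-\sum_{P^-=Q}b_P=\frac{\gamma_Q}{2+2\gamma_Q}b_Q+\pi_Q+\sum_{P^-=Q}(\gamma_P+\gamma_P^2)b_P .
\]
For every $Q$, the root included, we have
\begin{equation}\label{eq:aQ}
a_Q\ge\pi_Q+\sum_{P^-=Q}(\gamma_P+\gamma_P^2)b_P .
\end{equation}

Define $K_{PP^-}=-K_{P^-P}=\eps b_P(a_Pa_{P^-})^{-1/2}$, all other entries being zero. From $a_P\ge\gamma_Pb_P/(2+2\gamma_P)$ and \eqref{eq:aQ} we get
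\[
\sum_{P^-=Q}c(P,Q)^2K_{PQ}^2=\sum_{P^-=Q}\frac{\gamma_P^2b_P^2}{a_Pa_Q}\le\frac2{a_Q}\sum_{P^-=Q}(\gamma_P+\gamma_P^2)b_P\le2 .
\]
The matrix with entries $c(P,P^-)K_{PP^-}$ has at most one entry in each row, so its norm is at most $\sqrt2$. Adding its transpose gives the first claim.

Let $u=\sum a_Q^{1/2}e_Q$. By the definition of $a_Q$, the vector $(\eps-K)u$ vanishes outside $O$. More precisely,
\[
(\eps-K)u=\eps\kappa e_O,\qquad\kappa=\Sigma^{-1/2}\Big(\Sigma+\sum_{P^-=O}b_P\Big)\le2\Sigma^{1/2}.
\]
Thus $u=\kappa\eps\int_0^\infty e^{-\eps t}e^{tK}e_O\,dt$. On the other hand $p(q+2)/2=q$, so
\[
\|u\|_p^p\ge\sum_Q\mu(Q)^{1-p/2}\pi_Q^{p/2}=\Sigma .
\]
Since $\|e_O\|_p=\mu(O)^{1/q}$, this proves \eqref{eq:tree}.
\end{proof}

\begin{proof}[Proof of part \textup{(b)}]
As \eqref{eq:vol} fails, $\D$ is infinite. We first check that \eqref{eq:vol} still fails if $\D$ is replaced by $\D\setminus\mathcal G$, with $\mathcal G$ finite. Send all cubes of $\mathcal G$ to one fixed cube outside $\mathcal G$, and leave the other cubes unchanged. This map has fibres of bounded size, and it changes $\mu(Q)$ and $c(Q,Q')$ by bounded factors. In a chain without repetitions it affects at most $2|\mathcal G|$ links. Hence $\V_q(T)$ is at most a constant, independent of $T$, times the effective volume of $\D\setminus\mathcal G$.

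By monotone convergence we can therefore choose, inductively, disjoint finite sets $\mathcal F_j$, roots $O_j$ and times $T_j\ge1$ with $(\Sigma_j/\mu(O_j))^{1/q}\ge j\Phi(T_j)$. Let $K$ be the direct sum of the matrices given by Lemma \ref{L:tree}, extended by zero. On the closed span $\mathcal E$ of the $e_Q$ put $L=3+iK$. This part of $L$ has its spectrum in $[0,6]$.

For each $Q$ choose an orthonormal basis $(e_{Q,l})_{l\ge1}$ of the functions with mean zero in $L^2(Q)$, consisting of bounded functions. Put $Le_{Q,l}=2^l\mu(Q)^{1/q}\|e_{Q,l}\|_{p'}\,e_{Q,l}$. This defines a nonnegative self--adjoint operator $L$ on $L^2(\X)$.

A $T$--weight $h$ preserves $\mathcal E$ and commutes with $L$ on $\mathcal E^\perp$. Since $|h_Q/h_{Q'}-1|\le c(Q,Q')/T$, we have $\|D_h(K)\|\le3/T$. A Neumann series gives $\|D_h((1+L)^{-1})\|\le6/T$ for $T\ge6$, which is \eqref{A2}.

By Lemma \ref{L:w}(i) with $T=T_0$, the operator $K$ is bounded on $Y$. Hence so is $(M+3+iK)^{-1}$ for large $M$. The orthogonal projection $\Pi$ onto $\mathcal E$ satisfies $\|\Pi f\|_Y=\|\Pi f\|_p\le\|f\|_p$, and by the choice of the eigenvalues
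\[
\|(M+L)^{-1}(f-\Pi f)\|_{L^2(Q)}\le\mu(Q)^{-1/q}\|f\|_{L^p(Q)} .
\]
So \eqref{A1} holds too.

Take $\varphi\in C_c^\infty(\R)$ equal to $1$ on $[0,6]$. Then $e^{-itL}\varphi(L)=e^{-3it}e^{tK}$ on $\mathcal E$. If \eqref{eq:main} were true, \eqref{eq:tree} would give
\[
j\Phi(T_j)\les\int_0^\infty e^{-s}\Phi(2sT_j)\,ds\les\Phi(T_j)
\]
for all $j$, which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Let $0<\theta\le1$, $\sigma\ge1$ and $\rho=A(1+\theta^{1/m}\sigma)$. By \eqref{B2} and Lemmas \ref{L:PL} and \ref{L:w}(ii), the operator $\theta L$ satisfies the hypothesis of Lemma \ref{L:calc} with $\Psi(\sigma)=C(1+\theta^{1/m}\sigma)^{n_\infty/q}$. Therefore
\begin{equation}\label{eq:theta}
\|e^{-itL}\varphi(\theta L)\|_{Y\to Y}\les(1+\theta^{\frac1m-1}|t|)^{n_\infty/q}.
\end{equation}
In particular $e^{-\theta L}$ is bounded on $Y$, uniformly for $\theta\le1$.

Let $\theta_k=2^{-k}$ and $R_k=(1+\theta_kL)^{-1}$. Put $Z_0=I$ and $Z_k=R_k-R_k^2$ for $k\ge1$. A dyadic partition of unity gives
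\begin{equation}\label{eq:LP}
e^{-itL}(1+L)^{-\alpha}f=\sum_{k\ge0}Z_kg_k,\qquad g_k=\theta_k^\alpha e^{-itL}\varphi_k(\theta_kL)e^{-\theta_kL}f,
\end{equation}
with convergence in $L^2$, where the $\varphi_k$ form a bounded subset of $C_c^\infty(\R)$.

By the spectral theorem $\sum_kZ_k^2$ is bounded, so the row operator $(g_k)\mapsto\sum Z_kg_k$ is bounded on $L^2$. By \eqref{B2}, for $h\in\mathcal L_A$ we have $\sum_k\|D_h(Z_k)\|\les\sum_k\theta_k^{1/m}\les1$. We apply Lemma \ref{L:w}(ii) to finite rows and use $p\le2$, to get
\[
\Big\|\sum_kZ_kg_k\Big\|_Y^p\les\Big\|\Big(\sum_k|g_k|^2\Big)^{1/2}\Big\|_Y^p\le\sum_k\|g_k\|_Y^p .
\]
By \eqref{eq:theta} and the definition of $\alpha$,
\[
\|g_k\|_Y\les(1+|t|)^{n_\infty/q}\,\theta_k^{\frac{n_0}{mq}}\|e^{-\theta_kL}f\|_Y .
\]
In view of \eqref{eq:LP} and \eqref{eq:emb}, it remains to prove
\begin{equation}\label{eq:jaw}
\sum_{k\ge0}\Big(\theta_k^{\frac{n_0}{mq}}\|e^{-\theta_kL}f\|_Y\Big)^p\les\|f\|_p^p .
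\end{equation}

We may assume that $f$ is supported in finitely many cubes. Write $\frac1p=\frac{1-\vartheta}{p_0}+\frac\vartheta2$ with $0<\vartheta<1$, and let $\tau_k=\theta_k^{\frac{n_0}m(\frac1{p_0}-\frac12)}$. Then $\tau_k^{1-\vartheta}=\theta_k^{n_0/(mq)}$. Consider the $K$--functional
\[
K_Q(\tau)=\inf_{f=f'+f''}\Big(v_Q^{-1/p_0}\|f'\|_{L^{p_0}(Q)}+\tau v_Q^{-1/2}\|f''\|_{L^2(Q)}\Big).
\]
Choose an almost optimal splitting on each cube. We apply \eqref{B1} to $f'$ and the boundedness on $Y$ to $f''$, and obtain
\[
\tau_k^p\|e^{-\theta_kL}f\|_Y^p\les\sum_Qv_QK_Q(\tau_k)^p .
\]
The identity $(L^{p_0},L^2)_{\vartheta,p}=L^p$ holds with constants independent of the measure \cite[Theorem 5.2.1]{BL}. Since $(\tau_k)$ is a geometric sequence, for the measure $\mu/v_Q$ on $Q$ it gives
\[
\sum_k\tau_k^{-\vartheta p}K_Q(\tau_k)^p\les v_Q^{-1}\|f\|_{L^p(Q)}^p .
\]
These two inequalities imply \eqref{eq:jaw}. The bound on $L^{p'}$ follows by duality.\qed

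\subsection{Proof of Theorem \ref{T3}}

Let $g$ be the metric of $\M$. There is $\lambda_0\ge1$ such that, for $\lambda\ge\lambda_0$, the metrics $\lambda^2g$ have the following properties with bounds independent of $\lambda$. The injectivity radius exceeds $10$, and in normal coordinates on balls of radius $10$ the metric is uniformly elliptic with bounded derivatives. In the next proposition $\M$ carries any such metric, and all constants depend only on these bounds.

\begin{prop}\label{P:pot}
There is a constant $C_*$ such that for all $o\in\M$ and $T\ge1$ one can find a real $U\in C_c^\infty(\M)$, with $|U|\le C_*$, for which $H_0=-\Delta+U$ has the following property. If $\varphi$ is bounded and Lipschitz on $[-C_*,\infty)$, $\varphi(0)=1$ and $T\ge C_*\Lip\varphi$, then
\[
\mu(B(o,T))^{1/q}\le\frac{C_*}T\int_0^\infty e^{-t/T}\|e^{-itH_0}\varphi(H_0)\|_{p\to p}\,dt .
\]
\end{prop}

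\begin{proof}
Put $\eps=1/T$. We construct a wave $\sqrt a\,e^{iS}$ which is emitted near $o$, is absorbed at a rate of order $\eps$, and covers $B(o,T)$. The main point is to keep $\nabla S$ bounded.

\emph{Step 1: a family of densities.} Let $(x_i)$ be a maximal $1$--separated set with $x_0=o$, and let $d_{ij}=d(x_i,x_j)$. Write $i\sim j$ if $d_{ij}\le3$. Following a minimizing geodesic, we can join $i$ to $j$ by at most $d_{ij}+1$ such steps, through indices $l$ with $d_{il}\le d_{ij}+1$. By volume comparison, $\#\{j:d_{ij}\le r\}\les e^{\kappa r}$ for some $\kappa>0$.

Choose smooth probability densities $\chi_j$ supported in $B(x_j,2)$, with $\chi_j\gtrsim1$ on $B(x_j,1)$ and $\chi_j+|\nabla\chi_j|+|\Delta\chi_j|\les1$. Put $\Lambda=2\kappa+2$ and
\[
k_i=\Big(\sum_je^{-\Lambda d_{ij}}\Big)^{-1}\sum_je^{-\Lambda d_{ij}}\chi_j .
\]
These are probability densities, and
\begin{equation}\label{eq:k}
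k_i\simeq e^{-\Lambda d(x_i,\cdot)},\qquad|\nabla k_i|+|\Delta k_i|\les k_i,\qquad\|k_i^{1/2}\|_p\les1 .
\end{equation}

For real $S\in H^1_{\rm loc}$ let $G_i(S)^2=\int k_i|\nabla S|^2$ and $s_i=\int\chi_iS$. If $l\sim l'$, the Poincar\'e inequality on $B(x_l,5)$ gives $\int\chi_{l'}|S-s_l|\les e^{\Lambda d_{il}/2}G_i(S)$. Summing along a chain, $\int\chi_j|S-s_i|\les(1+d_{ij})e^{\Lambda d_{ij}/2}G_i(S)$. Summing over $j$ we get $\int k_i|S-s_i|\les G_i(S)$. Since $k_j\simeq k_i$ for $i\sim j$, and $\int(k_j-k_i)=0$, it follows that
\begin{equation}\label{eq:poin}
\Big|\int(k_j-k_i)S\Big|\le C_1G_i(S),\qquad i\sim j .
\end{equation}
It also follows that $\mathcal H=\{S:G_0(S)<\infty,\ \int k_0S=0\}$ is a Hilbert space with norm $G_0$, on which each of the functionals
\[
y_i(S)=\int k_i\,(2\eps S-|\nabla S|^2)
\]
is continuous.

\emph{Step 2: a min--max problem.} Let $\Gamma\ge8$ be a constant to be fixed later; implicit constants do not depend on it. Let
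\[
J_0=\{j:d_{0j}\le T+1\},\qquad J=\{j:d_{0j}\le2\Gamma T+2\}.
\]
Let $\pi$ be the average of the point mass at $0$ and the uniform probability on $J_0$. For a probability vector $\nu$ on the finite set $J$ put
\[
\mathcal J(\nu,S)=\frac12\sum_{i\in J}(\pi_i+\nu_i)y_i(S),\qquad E(\nu)=\max_{S\in\mathcal H}\mathcal J(\nu,S).
\]
As $\pi_0\ge1/2$, the quadratic part of $-\mathcal J(\nu,\cdot)$ is coercive uniformly in $\nu$. So the maximizer $S_\nu$ exists, is unique, and depends continuously on $\nu$.

Fix $\nu$ minimizing $E$. Write $S=S_\nu$, $E=E(\nu)$ and $a=\frac12\sum(\pi_i+\nu_i)k_i$, so that $\int a=1$ and $a\ge k_0/4$. The Euler--Lagrange equation is $\int a\nabla S\cdot\nabla\phi=\eps\int a\phi$ for $\phi\in\mathcal H$. Testing it with $\phi-\int k_0\phi$, $\phi\in C_c^\infty$, and with $S$, we find
\begin{equation}\label{eq:EL}
-\operatorname{div}(a\nabla S)=\eps(a-k_0),\qquad E=\int a|\nabla S|^2 .
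\end{equation}
In particular $S$ is smooth.

For $i\in J$ let $\nu^\tau=(1-\tau)\nu+\tau\delta_i$ and $S^\tau=S_{\nu^\tau}$. Then
\[
0\le E(\nu^\tau)-E(\nu)\le\mathcal J(\nu^\tau,S^\tau)-\mathcal J(\nu,S^\tau)=\frac\tau2\Big(y_i(S^\tau)-\sum_j\nu_jy_j(S^\tau)\Big).
\]
Dividing by $\tau$ and letting $\tau\downarrow0$ gives
\begin{equation}\label{eq:opt}
y_i(S)\ge\bar y:=\sum_j\nu_jy_j(S),\qquad i\in J .
\end{equation}

\emph{Step 3: the gradient bound.} For $i\in J$ put $z_i=2\eps\int k_iS-\bar y$. Then $z_0=-\bar y$, and $z_i\ge G_i(S)^2$ by \eqref{eq:opt}. Hence \eqref{eq:poin} gives $z_j\le z_i+2C_1\eps\sqrt{z_i}$, and so $\sqrt{z_j}\le\sqrt{z_i}+C_1\eps$, whenever $i\sim j$ in $J$. Along a chain from $0$ we obtain
\begin{equation}\label{eq:z}
G_j(S)\le\sqrt{z_j}\le\sqrt{z_0}+C_1\eps(d_{0j}+1),\qquad d_{0j}\le2\Gamma T+1 .
\end{equation}
Since $y_i(S)\le z_i+\bar y$ and $\pi$ is supported in $J_0$,
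\[
2E=\sum_i\pi_iy_i(S)+\bar y\le\sum_i\pi_iz_i-2z_0\le(\sqrt{z_0}+3C_1)^2-2z_0 .
\]
As $E\ge0$, this forces $z_0\les1$ and $E\les1$. So the right side of \eqref{eq:z} is $\les\Gamma$.

Equation \eqref{eq:EL} can be written as $\Delta S+\nabla\log a\cdot\nabla S=\eps(k_0/a-1)$. The drift and the right side are $O(1)$. Interior elliptic estimates \cite[Theorems 8.17 and 9.11]{GT} and the Poincar\'e inequality give $\sup_{B(x_j,1)}|\nabla S|\les G_j(S)+1$. We conclude that
\begin{equation}\label{eq:grad}
|\nabla S|\les\Gamma\quad\text{on }B(o,2\Gamma T).
\end{equation}

\emph{Step 4: the potential.} Put
\[
\psi=\sqrt a\,e^{iS},\qquad U_0=\frac{\Delta\sqrt a}{\sqrt a}-|\nabla S|^2 .
\]
A direct computation gives $\Delta\psi=\big(U_0+ia^{-1}\operatorname{div}(a\nabla S)\big)\psi$. By \eqref{eq:EL},
\[
(-\Delta+U_0-i\eps)\psi=-i\eps k_0\psi/a .
\]
By \eqref{eq:k} and \eqref{eq:grad}, $|U_0|\les\Gamma^2$ on $B(o,2\Gamma T)$. Also $\|\psi\|_2=1$ and $\|\nabla\psi\|_2^2\les1+E\les1$.

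Let $\zeta:[0,\infty)\to[0,1]$ be Lipschitz, equal to $1$ on $[0,\frac54]$ and to $0$ on $[\frac32,\infty)$. Set
\[
\eta=\sum_j\zeta\Big(\frac{d_{0j}}{\Gamma T}\Big)\chi_j\Big/\sum_j\chi_j .
\]
Then $\eta\in C_c^\infty(B(o,2\Gamma T))$, $\eta=1$ on $B(o,T)$, and $|\nabla\eta|+|\Delta\eta|\les\eps/\Gamma$. Let $U$ be $U_0$ times a cutoff which is supported in $B(o,2\Gamma T)$ and equals $1$ on the support of $\eta$. With $f=\eta k_0\psi/a$ we have $|f|\le2k_0^{1/2}$ and
\[
\|(H_0-i\eps)(\eta\psi)+i\eps f\|_2=\|2\nabla\eta\cdot\nabla\psi+\psi\Delta\eta\|_2\le C_2\eps/\Gamma .
\]
Consider
\[
F=\eps\int_0^\infty e^{-\eps t}e^{-itH_0}\varphi(H_0)f\,dt=-i\eps(H_0-i\eps)^{-1}\varphi(H_0)f .
\]
We have $\|(H_0-i\eps)^{-1}\|\le1/\eps$ and $\|(H_0-i\eps)^{-1}(\varphi(H_0)-1)\|\le\Lip\varphi$. Therefore
\[
\|F-\eta\psi\|_2\le C_2/\Gamma+2\eps\Lip\varphi .
\]

Let $B=B(o,T)$. The balls $B(x_j,3)$, $j\in J_0$, have bounded overlap, and each contains a unit ball lying in $B$. So $|J_0|\les\mu(B)$. Since $a\gtrsim|J_0|^{-1}$ on $B$, we get $|\psi|\ge c_0\mu(B)^{-1/2}$ on $B$, with $c_0>0$ independent of $\Gamma$. By H\"older's inequality on $B$,
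\[
\|F\|_p\ge\big(c_0-C_2/\Gamma-2\eps\Lip\varphi\big)\mu(B)^{1/q}.
\]
Fix $\Gamma\ge4C_2/c_0$. As $\|f\|_p\les1$ by \eqref{eq:k}, the proposition follows for large $C_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Since $H$ is real, a function of $H$ has the same norm on $L^p$ and on $L^{p'}$. So we may assume $p<2$.

\emph{Sufficiency.} In (a) we add a constant to make $V\ge0$. Then the heat kernel of $H$ is dominated by that of $-\Delta$, so by \cite{LY}
\[
0\le e^{-\theta H}(x,y)\le C\theta^{-n/2}e^{-d(x,y)^2/(C\theta)},\qquad0<\theta\le1 .
\]
Let $\D$ consist of the Voronoi cells of a maximal $1$--separated set. They have measure $\simeq1$, and we take $v_Q$ constant. Let $\mathcal P$ consist of their intersections with the Voronoi cells of a maximal $\sqrt\theta$--separated set. Then $\mu(P)\les\theta^{n/2}$, and at most $Ce^{Cs}$ sets of $\mathcal P$ lie within distance $s\sqrt\theta$ of a given one. Hence Proposition \ref{P:heat} applies, uniformly in $V$, with $p_0=1$, $m=2$, any $n_0\ge n$ and any $N$.

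For (a) we use Lemma \ref{L:vol} and Theorem \ref{T1}(a). For (b) we use Theorem \ref{T2} with $n_\infty=\min(q\sigma,2q\alpha-n)$ and $n_0=2q\alpha-n_\infty$.

\emph{Necessity.} It is enough to consider large $r$. For $\lambda\ge\lambda_0$ apply Proposition \ref{P:pot} to the metric $\lambda^2g$, with $T=\lambda r$. In terms of $g$, we have $H_0=-\lambda^{-2}\Delta+U$, and the ball in the proposition has measure $\lambda^n\mu(B(o,r))$.

For (a) take $\lambda=\lambda_0$, a point $E_0$ with $\varphi(E_0)\ne0$, and $V=\lambda_0^2U+E_0$. The proposition, applied to the function $\varphi(E_0+\lambda_0^2x)/\varphi(E_0)$, gives $\mu(B(o,r))^{1/q}\les r^\sigma$.

For (b) take $V=\lambda^2(U+C_*+1)\ge0$. Then
\[
(1+H)^{-\alpha}=\frac{\varphi(H_0)}{(1+\lambda^2(C_*+1))^{\alpha}},\qquad\varphi(x)=\Big(1+\frac{x}{C_*+1+\lambda^{-2}}\Big)^{-\alpha}.
\]
This $\varphi$ is bounded and Lipschitz on $[-C_*,\infty)$, uniformly in $\lambda$. The assumed estimate gives $\|e^{-itH_0}\varphi(H_0)\|_{p\to p}\les\lambda^{2\alpha}(1+t/\lambda^2)^\sigma$ for $t\ge0$. Hence
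\[
\big(\lambda^n\mu(B(o,r))\big)^{1/q}\les\lambda^{2\alpha}(1+r/\lambda)^\sigma .
\]
The choices $\lambda=\lambda_0$ and $\lambda=\lambda_0r$ give the two required volume bounds.
\end{proof}

\section{Applications}

\subsection{Spaces of homogeneous type}\label{sub:hom}

Let $\X$ have doubling dimension $n$. We take for $\D$ and $\mathcal P$ the dyadic cubes of size $1$ and $r=\theta^{1/m}$, and we let $p_0\le p<2$.

Assume first (L$_0$) of \cite{BDN}, and add a constant to make $L\ge0$. The argument there uses $\sup_Q\mu(Q)<\infty$ (see \cite[Lemma 2.11]{BDN}), and we take $v_Q$ equal to this supremum. Then \eqref{G} holds with $n_\infty=n$. The smoothing part of (L$_0$) bounds the row and column sums of \eqref{eq:mat} by a negative power of $r$; the power used in \cite[Proposition 2.6]{BDN} corresponds to $n_0=n$. By Proposition \ref{P:heat}, (A) holds with $N=\lfloor n/2\rfloor+1$, and (B) holds if $m\ge1$ and $p>p_0$. Since $N\ge1$ and $N>n/q$, Theorems \ref{T1}(a) and \ref{T2} apply.

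The commutator assumptions (L) and (L$_1$) of \cite{BDN} can be treated in the same way, after an affine change of $L$. The smoothing bound for the norms built on $\mathcal P$ is shown in the proof of \cite[Proposition 2.6]{BDN}. Lemma \ref{L:off}(ii), applied to the resolvent, gives \eqref{A2} under (L) for any $N<\lfloor n/2\rfloor+1$, and \eqref{B2} under (L$_1$) if also $N\ge1$. For $n\ge2$ we can take $N>n/2$ and reach the same conclusions. For $n<2$ this argument does not recover the exponent of \cite[Theorem 1.2]{BDN}.

Finally, the hypotheses of \cite{CDLY} and of \cite{CDFLY} imply
\[
\|1_{B(x,r)}e^{-\theta L}1_{B(y,r)}\|_{p_0\to2}\les\mu(B(y,r))^{\frac12-\frac1{p_0}}\Big(1+\frac{d(x,y)}r\Big)^{-n-\delta}
\]
for some $\delta>N=\lfloor n/2\rfloor+1$. H\"older's inequality then gives \eqref{eq:schur}. Take $v_Q=\mu(Q)$, and let $0<n_0\le n$ satisfy $\mu(B(x,r))\gtrsim r^{n_0}\mu(B(x,1))$ for $r\le1$. Since $v_P/v_{P'}\les(1+\dist(P,P'))^n$, the entries of \eqref{eq:mat} are
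\[
\les r^{-n_0(\frac1{p_0}-\frac12)}(1+\dist(P,P')/r)^{-n-\delta+n/q}.
\]
As $\delta>n/q$, Proposition \ref{P:heat} applies again.

\subsection{Lie groups of polynomial growth}

Let $L$ be a sub--Laplacian on a connected Lie group of polynomial growth. Balls have volume $\simeq r^{n_0}$ for $r\le1$ and $\simeq r^{n_\infty}$ for $r\ge1$, and the heat kernel satisfies Gaussian bounds \cite{VSC}. For $1<p<\infty$, Theorem \ref{T2} gives
\[
\|e^{-itL}(1+L)^{-\frac{n_0+n_\infty}{2q}}\|_{p\to p}\les(1+|t|)^{n_\infty/q}.
\]
The result of \cite{CDLY} has $\max(n_0,n_\infty)/q$ in both places.

\subsection{An Ahlfors regular space with a smaller exponent}\label{sub:adic}

Let $n\ge2$ and $\X=\R^{n-1}\times\mathbb Q_2$, with Haar measure and the maximum of the Euclidean and $2$--adic distances. Balls have measure $\simeq r^n$ for all $r>0$. As cubes we take the products of unit cubes with cosets of $\mathbb Z_2$, and $v_Q=1$. If $N\ge1$ and $N>n/q$, then
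\[
\V_q(T)\simeq T^{n-1+1/N},\qquad T\ge1 .
\]
Indeed, $O(T)$ unit Euclidean steps and one $2$--adic jump of length at most $T^{1/N}$ form a chain with bounded product. This gives the lower bound. Conversely, let $w_T(Q,Q')\le\lambda$. By \eqref{eq:wlow} the Euclidean distance of the two cubes is $\les T\lambda^{1/N}$. By the ultrametric inequality every chain has a link at least as long as their $2$--adic distance, which is therefore at most $(T\lambda)^{1/N}$. So there are $\les T^{n-1+1/N}\lambda^{n/N}$ such cubes $Q'$. Since $q>n/N$, summing over dyadic $\lambda$ gives the upper bound.

By Theorem \ref{T1}, the optimal exponent in the class (A) is $(n-1+\frac1N)/q$. With $N=\lfloor n/2\rfloor+1\ge2$, this exponent is valid under exactly the hypotheses of \cite[Theorem 1.1]{BDN}, and it is strictly less than $n/q$.

\subsection{Manifolds with ends}

For $2<k<n$, the connected sum of $\R^n$ and $\R^k\times\mathbb S^{n-k}$ has bounded geometry and is not doubling. It satisfies $\sup_x\mu(B(x,r))\simeq r^n$. By Theorem \ref{T3}, the Euclidean estimates \eqref{eq:cut} and \eqref{eq:sob} hold on it for the Laplace--Beltrami operator. For comparison, the bound for $\|e^{it\Delta}e^{\Delta}\|_{1\to1}$ obtained in \cite[Section 5.1]{CSY} requires an exponent larger than $\frac n2+\frac{n-k+1}2$, while Theorem \ref{T3} gives $\frac n2$.

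\end{document}
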